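\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\rg}{\rangle}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width 0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spt}{spt}
\allowdisplaybreaks

\title{The sharp quantitative isoperimetric inequality for varifolds}
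\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the isoperimetric deficit of an integral varifold of codimension at most two controls the square of its distance from a flat round disk.
The exponent is optimal, and the distance includes the Fraenkel asymmetry and the $L^2$ oscillations of the tangent plane and of the direction of the first variation.
This extends the theorems of Fusco-Maggi-Pratelli and Fusco-Julin from sets to varifolds, and characterizes equality without any regularity assumption.
For varifolds of small tilt excess, the estimate holds in every codimension, with constants that depend only on the dimension.
\end{abstract}

\maketitle

\section{Introduction}

A set that almost attains equality in the isoperimetric inequality is almost a ball.
The optimal form of this principle is due to Fusco, Maggi and Pratelli~\cite{FMP}, who proved that the isoperimetric deficit controls the square of the Fraenkel asymmetry.
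Other proofs were given by Figalli, Maggi and Pratelli~\cite{FiMP}, using optimal transportation, and by Cicalese and Leonardi~\cite{CL}, using regularity theory to reduce to the nearly spherical sets of Fuglede~\cite{Fug}.
Fusco and Julin~\cite{FJ} showed that the deficit also controls the $L^2$ oscillation of the unit normal.

In positive codimension there are two sharp isoperimetric inequalities.
The first is Almgren's~\cite{Alm}, for mass-minimizing currents; its quantitative form was obtained by B\"ogelein, Duzaar and Fusco~\cite{BDF}.
The second is Brendle's sharp version~\cite{Bre,BE} of the inequality of Allard~\cite{All} and Michael-Simon~\cite{MS}, which requires no minimizing property.
It holds for submanifolds of codimension at most two, and Han and Xu~\cite{HX} have reached codimension four.
Tsiamis~\cite{Tsi} and Santilli~\cite{San} recently extended Brendle's inequality to varifolds; see also Gaudet~\cite{Gau}.
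They proved that for $n\geq 2$, an integral $n$-varifold in $\bR^{n+2}$ of finite mass satisfies
\begin{equation}\label{eqn:iso}
n\omega_n^{\frac1n}\,\|V\|(\bR^{n+2})^{\frac{n-1}{n}}\leq \|\delta V\|(\bR^{n+2}),\qquad \omega_n:=|B^n|.
\end{equation}
(The support is assumed compact in~\cite{Tsi}, but not in~\cite{San}.)
Our purpose is to prove the optimal quantitative form of~\eqref{eqn:iso}.

Let $V$ be a rectifiable $n$-varifold in $\bR^N$ with finite total first variation, scaled to have mass $\omega_n$.
We write $\delta V=\eta\,\|\delta V\|$ with $|\eta|=1$, and we identify linear subspaces with the orthogonal projections onto them.
The \textbf{deficit} of $V$ is
\[
\cD(V):=\|\delta V\|(\bR^N)-n\omega_n .
\]
Let $D$ be the unit disk with center $c$ in an affine $n$-plane $c+\Pi$, and let $\mathbf p$ be the orthogonal projection onto $c+\Pi$.
We measure the squared distance between $V$ and $D$ by
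\begin{align*}
\cA(V,D):={}&\int |T_xV-\Pi|^2\,d\|V\|+\int \min\{1,|\eta(x)-(x-c)|^2\}\,d\|\delta V\|\\
&+\int\min\{1,|x-\mathbf p(x)|^2\}\,d\|V\|+\bigl\|\,\mathbf p_\#\|V\|-\cH^n\mres D\,\bigr\|_{\textup{TV}}^2 .
\end{align*}

\begin{thm}\label{thm:main}
For each $n\geq2$ there is a constant $C(n)$ with the following property.
For every integral $n$-varifold $V$ in $\bR^{n+2}$ with mass $\omega_n$ and finite total first variation, there is a flat unit $n$-disk $D$ such that
\[
\cA(V,D)\leq C(n)\,\cD(V).
\]
\end{thm}

For a set of finite perimeter in $\bR^n$, the last term of $\cA$ is the squared Fraenkel asymmetry and the second controls the oscillation of the normal, so we recover the results of~\cite{FMP} and~\cite{FJ}.
Theorem~\ref{thm:main} appears to be new already for smooth minimal hypersurfaces.
If $\Sigma^n\subset\bR^{n+2}$ is a compact minimal submanifold with $|\Sigma|=\omega_n$ and outward conormal $\nu$, of any topology and Morse index, it gives
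\[
\int_\Sigma|T_x\Sigma-\Pi|^2+\int_{\partial\Sigma}\min\{1,|\nu-(x-c)|^2\}\leq C(n)\bigl(|\partial\Sigma|-n\omega_n\bigr).
\]
The power of the deficit is optimal in this class.
Indeed, the minimal graph over $B^n$ with boundary values $t(y_1^2-y_2^2)$ agrees with this polynomial up to $O(t^2)$ in $C^2$.
After rescaling, its deficit is $O(t^2)$, while the first term of $\cA$ is at least a fixed multiple of $t^2$ for every $\Pi$.
The truncations in $\cA$ are necessary, as one sees by adding a small disk far away.

The restriction on the codimension enters only through a qualitative compactness argument.
The quantitative part of the proof gives the following result, in which the sign of the deficit is part of the conclusion.

\begin{thm}\label{thm:local}
For each $n\geq2$ there are constants $\ve_0(n)>0$ and $C(n)$ with the following property.
Let $N\geq n$, and let $V$ be a rectifiable $n$-varifold in $\bR^N$ with density at least $1$ almost everywhere, mass $\omega_n$, and finite total first variation.
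Suppose that $\int|T_xV-\Pi|^2\,d\|V\|\leq\ve_0(n)$ for some $n$-plane $\Pi$.
Then $\cA(V,D)\leq C(n)\,\cD(V)$ for some flat unit $n$-disk $D$.
\end{thm}

Tsiamis~\cite[Corollary 1]{Tsi} characterized equality in~\eqref{eqn:iso} assuming either that the tangent plane map is weakly differentiable or that $\cH^{n-1}\mres\operatorname{sing}V\ll\|\delta V\|$.
Theorem~\ref{thm:main} removes these assumptions.

\begin{cor}\label{cor:rigidity}
A non-zero integral $n$-varifold in $\bR^{n+2}$ of finite mass attains equality in~\eqref{eqn:iso} if and only if it is a flat round disk of multiplicity one.
\end{cor}

We also obtain a stability estimate for the sharp Michael-Simon inequality; see~\cite{FMP2} for the Sobolev inequality in $BV(\bR^n)$.

\begin{cor}\label{cor:MS}
Let $V$ be an integral $n$-varifold in $\bR^{n+2}$ with locally bounded first variation, and let $0\leq f\in C^1_c(\bR^{n+2})$ have norm $1$ in $L^{n/(n-1)}(\|V\|)$.
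Then there are $a,t>0$ and a flat unit $n$-disk $D$ such that the dilate $\tilde V_t$ of $V\mres\{f>t\}$ with mass $\omega_n$ satisfies
\[
\|f-a\mathbf 1_{\{f>t\}}\|^2_{L^{n/(n-1)}(\|V\|)}+\cA(\tilde V_t,D)\leq C(n)\Bigl(\int|\nabla^Vf|\,d\|V\|+\int f\,d\|\delta V\|-n\omega_n^{\frac1n}\Bigr).
\]
\end{cor}

Our constants are not explicit, and we do not remove the smallness assumption of Theorem~\ref{thm:local} in codimension greater than two.

\subsection{Strategy of the proof}
A varifold of small deficit need not minimize area, so we cannot replace it by a filling of its boundary, and we make no reduction to graphs.
Instead, in Section~\ref{sec:transport} we project $V$ onto a plane and transport the projection to a ball, as in the work of Castillon~\cite{Cas} and Serre~\cite{Ser}.
Projections of varifolds are also used for the anisotropic Michael-Simon inequality~\cite{DPP,FT}.
Following Figalli-Maggi-Pratelli~\cite{FiMP}, we compare the transport map with the identity through trace and Poincar\'e inequalities.
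A new difficulty arises on the steep part of $V$, where the tangential divergence of this map does not control its tangential derivative.
We overcome it by mollifying at the scale of the error, which is justified by a weak-type estimate in the spirit of Allard's strong constancy lemma~\cite{All2}.
In Section~\ref{sec:distance}, we deduce that $\cA$ is bounded by the sum of the deficit and the tilt excess.

It remains to control the tilt excess.
For the graph of a small harmonic function $w$, the projection loses $\frac12\int_{B^n}|\nabla w|^2$ in the interior and gains $\frac12\int_{\partial B^n}|\partial_\nu w|^2$ at the boundary.
For the best plane, $w$ has no linear part, and the gain is at least twice the loss because the next Steklov eigenvalue of the ball is $2$.
Section~\ref{sec:steklov} establishes this gap on varifolds, and Section~\ref{sec:proof} contains the proofs of the main results.

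To pass from Theorem~\ref{thm:local} to Theorem~\ref{thm:main}, we show in Section~\ref{sec:rigidity} that an extremal varifold in $\bR^{n+2}$ has constant tangent plane.
As observed in~\cite{Tsi}, its second fundamental form vanishes almost everywhere and the subdifferentials of the transport potential are full normal disks.
This alone does not exclude a singular variation of the tangent plane.
We exclude it by proving that the tangent plane is absolutely continuous along lines as a function of the dual variable.

\section{Transport maps for projected varifolds}\label{sec:transport}

In Sections~\ref{sec:transport}--\ref{sec:steklov}, $V$ is a rectifiable $n$-varifold in $\bR^N$ with density $\theta\geq1$, such that $\mu:=\|V\|$ and $\sigma:=\|\delta V\|$ are finite measures.
We write $P(x):=T_xV$, $\nabla^Vf:=P\nabla f$ and $\dv_VX:=\tr(P\,DX)$.
Let $C^1_b$ denote the bounded $C^1$ maps with bounded derivative.
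A cutoff argument gives
\begin{equation}\label{eqn:first-variation}
\int\dv_VX\,d\mu=\int\la X,\eta\rg\,d\sigma\qquad\text{for all }X\in C^1_b(\bR^N;\bR^N).
\end{equation}
Matrices carry the Hilbert-Schmidt norm, $B$ is the open unit ball of $\bR^n$, and $\psi_\ell$ is a standard mollifier supported in $B_\ell\subset\bR^n$.
Constants denoted by $C$ depend only on $n$.

Let $L:\bR^N\to\bR^n$ be linear, let $J_L:=\det(LPL^\top)^{1/2}$, and let $E\subset\{J_L>0\}$ be a Borel set with $\mu(E)>0$.
By the area formula and $\theta\geq1$,
\begin{equation}\label{eqn:rho}
L_\#(\mu\mres E)=\rho\,\cL^n,\qquad \rho(Lx)\geq J_L(x)^{-1}\quad\text{for }\mu\text{-a.e. }x\in E.
\end{equation}
Set $u:=\omega_n\rho/\mu(E)$.
By McCann's theorems~\cite{Mc1,Mc2}, there is a convex function $\phi$ whose gradient pushes $u\,\cL^n$ forward to $\cL^n\mres B$, and its Alexandrov Hessian has determinant $u$ a.e.\ on $\{u>0\}$.
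Since the target is $B$, we may take $\phi$ to be $1$-Lipschitz on $\bR^n$.
The singular part of $D^2\phi$ is non-negative and $\det^{1/n}$ is concave, so $\phi_\ell:=\phi*\psi_\ell$ satisfies
\begin{equation}\label{eqn:phi}
|\nabla\phi_\ell|\leq1,\qquad 0\leq D^2\phi_\ell\leq C\ell^{-1}I,\qquad(\det D^2\phi_\ell)^{\frac1n}\geq u^{\frac1n}*\psi_\ell .
\end{equation}

\begin{lemma}\label{lem:transport}
In this situation, every $0\leq f\in C^1_b$ satisfies
\begin{equation}\label{eqn:transport}
n\Bigl(\frac{\omega_n}{\mu(E)}\Bigr)^{\frac1n}\int_Ef\,(J_L^2\,\rho\circ L)^{\frac1n}\,d\mu\leq\int|L\nabla^Vf|\,d\mu+\int f\,|L\eta|\,d\sigma .
\end{equation}
Consequently, for every Borel set $E\subset\bR^N$ and every $n$-plane $\Pi$,
\begin{align}
n\int_Ef\,J_\Pi^{\frac1n}\,d\mu&\leq\Bigl(\frac{\mu(E)}{\omega_n}\Bigr)^{\frac1n}\Bigl(\int|\nabla^Vf|\,d\mu+\int f\,d\sigma\Bigr),\label{eqn:sharp}\\
\int_Ef\,d\mu&\leq C\mu(E)^{\frac1n}\Bigl(\int|\nabla^Vf|\,d\mu+\int f\,d\sigma\Bigr).\label{eqn:rough}
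\end{align}
\end{lemma}
\begin{proof}
Let $Z_\ell(x):=L^\top\nabla\phi_\ell(Lx)$.
By~\eqref{eqn:phi} and the arithmetic-geometric mean inequality,
\[
\dv_VZ_\ell=\tr\bigl(LPL^\top\,D^2\phi_\ell\circ L\bigr)\geq nJ_L^{\frac2n}\,(u^{\frac1n}*\psi_\ell)\circ L\geq0.
\]
We apply~\eqref{eqn:first-variation} to $fZ_\ell$ and let $\ell\downarrow0$.
Since $Lx$ is a Lebesgue point of $u^{1/n}$ for $\mu$-a.e.\ $x\in E$, Fatou's lemma gives~\eqref{eqn:transport}.
For a general $E$, we apply this to $E\cap\{J_L>0\}$ and use~\eqref{eqn:rho} to replace $J_L^2\,\rho\circ L$ by $J_L$.
The choice $L=\Pi$ gives~\eqref{eqn:sharp}.
Averaging over matrices $L$ with independent standard Gaussian entries gives~\eqref{eqn:rough}, because the laws of $J_L(x)$ and of $|Lv|/|v|$ depend only on $n$.
\end{proof}

\begin{lemma}\label{lem:weak}
Suppose that $k\in L^1(\bR^n)$ satisfies $|\int k\dv Y|\leq M_0\|Y\|_\infty+M_1\|DY\|_\infty$ for all $Y\in C_c^\infty(\bR^n;\bR^n)$.
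Then, for every $z\in\bR^n$,
\[
|\{|k|\geq1\}|\leq C\bigl(M_0^{\frac n{n-1}}+M_1\bigr),\qquad|\{|k(\cdot+z)-k|\geq1\}|\leq C(|z|M_0+M_1).
\]
\end{lemma}
\begin{proof}
By the Hahn-Banach theorem, $\nabla k=m+\dv W$ for a vector-valued measure $m$ and a matrix-valued measure $W$ of total variation at most $M_0$ and $M_1$.
After mollifying, it suffices to treat smooth $k,m,W\in L^1\cap L^2$, with the level $\frac12$ in place of $1$.
Then
\begin{align*}
k&=\Delta^{-1}\dv m+\Delta^{-1}\dv\dv W,\\
k(\cdot+z)-k&=\Delta^{-1}\dv\dv\Bigl(z\otimes\int_0^1m(\cdot+tz)\,dt+W(\cdot+z)-W\Bigr).
\end{align*}
The operator $\Delta^{-1}\dv$ has weak type $(1,\frac n{n-1})$ and $\Delta^{-1}\dv\dv$ has weak type $(1,1)$, by~\cite[Chapters II and V]{Ste}.
Both estimates follow.
\end{proof}

We now fix an $n$-plane $\Pi$, identified with $\bR^n$, and assume that $\mu(\bR^N)=\omega_n$.
We define
\[
Q:=\Pi P|_\Pi,\qquad \kappa:=\tr(I-Q)=|\Pi^\perp P|^2=\tfrac12|P-\Pi|^2,\qquad\cE:=\int\kappa\,d\mu .
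\]
Then $0\leq Q\leq I$, and $J:=J_\Pi$ satisfies $1\geq J^2=\det Q\geq1-\kappa$.
Until the end of Section~\ref{sec:steklov}, $\ve$ is any positive number such that
\begin{equation}\label{eqn:standing}
\max\{\cD(V),0\}+\cE\leq\ve\leq\ve_1,
\end{equation}
where $\ve_1=\ve_1(n)$ is sufficiently small.
The set $G:=\{\kappa\leq\frac12\}$ has $\mu(G^c)\leq2\ve$.
From now on, $\rho$, $u$ and $\phi$ refer to $L=\Pi$ and $E=G$, and $F:=\{\rho>0\}\subset\bR^n$.
Note that $u\geq\rho\geq\mathbf 1_F$ a.e.

\begin{lemma}\label{lem:projection}
We have
\begin{align}
\int|\Pi^\perp\eta|^2\,d\sigma&\leq2\cD(V)+\cE+8n\int\kappa^2\,d\mu,\label{eqn:gain}\\
\|\Pi_\#\mu-\cL^n\mres F\|_{\textup{TV}}&\leq C\ve,\qquad|F\triangle(F+z)|\leq C(|z|+\ve)\quad\text{for all }z\in\bR^n.\label{eqn:F}
\end{align}
Moreover, there is a matrix-valued measure $R$ on $\bR^n$ with $|R|(\bR^n)\leq C\ve$ such that
\begin{equation}\label{eqn:projected}
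\int_F\dv Y=\int\la Y\circ\Pi,\eta\rg\,d\sigma-\int DY:dR\qquad\text{for all }Y\in C^1_b(\bR^n;\bR^n).
\end{equation}
\end{lemma}
\begin{proof}
Taking $f=1$ in~\eqref{eqn:transport}, we find
\begin{equation}\label{eqn:f=1}
n\int_G(J^2\rho\circ\Pi)^{\frac1n}\,d\mu\leq\int|\Pi\eta|\,d\sigma\leq n\omega_n+\cD(V)-\frac12\int|\Pi^\perp\eta|^2\,d\sigma .
\end{equation}
Since $\log(1-t)\geq-t-t^2$ on $[0,\frac12]$, on $G$ we have $nJ^{1/n}\geq n+\frac12\log\det Q\geq n-\frac12\kappa-\frac12\kappa^2$.
On $G^c$ we have $0\geq n-4n\kappa^2$.
Together with~\eqref{eqn:rho}, this proves~\eqref{eqn:gain}.

On $G$, the integrand in~\eqref{eqn:f=1} is also at least $1-\kappa+\frac12(\rho^{1/n}-1)\circ\Pi$.
Therefore,
\[
\int_F(\rho-1)\leq\int_F\rho\log\rho\leq n\int_F\rho\,(\rho^{\frac1n}-1)\leq C\ve,
\]
which gives the first part of~\eqref{eqn:F}.
As $|Q-I|\leq\kappa$, the measure $R:=\Pi_\#(Q\mu)-I\,\cL^n\mres F$ has total variation at most $C\ve$, and~\eqref{eqn:projected} is~\eqref{eqn:first-variation} for $X=Y\circ\Pi$.
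The second part of~\eqref{eqn:F} now follows from Lemma~\ref{lem:weak} with $k=\mathbf 1_F$.
\end{proof}

We say that $g$ has \textbf{median zero} if the sets $\{g>0\}$ and $\{g<0\}$ both have $\mu$-measure at most $\omega_n/2$.

\begin{proposition}\label{prop:calibration}
There are a vector field $Z\in C^1_b(\bR^N;\Pi)$ with $|Z|\leq1$ and a measure $\lambda\geq\ve\mu$ with $\lambda(\bR^N)\leq C\ve$ such that
\begin{align}
\int|(DZ-\Pi)P|\,d\mu&\leq C\sqrt\ve,\label{eqn:DZ}\\
\int f\,d\sigma&\leq\int\bigl(|\nabla^Vf|+nf\bigr)\,d\mu+\int f\,d\lambda,\label{eqn:trace}\\
\int|g|^j\,d(\mu+\sigma)&\leq C\int|\nabla^Vg|^j\,d\mu+C\int|g|^j\,d\lambda,\qquad j=1,2,\label{eqn:poincare}
\end{align}
for all $0\leq f\in C^1_b$ and all $g\in C^1_b$ with median zero.
\end{proposition}
\begin{proof}
We take $Z:=\nabla\phi_\ve\circ\Pi$ and write $A:=D^2\phi_\ve\circ\Pi$ and $T:=Q^{1/2}AQ^{1/2}$.

\smallskip\noindent\textbf{Step 1: The measure $\lambda$.}
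Let $b:=\mathbf 1_G\,J^{2/n}(\mathbf 1_F*\psi_\ve)\circ\Pi$, which takes values in $[0,1]$.
By~\eqref{eqn:phi}, $\det T\geq b^n$, so $q:=\dv_VZ-nb=\tr T-nb\geq0$.
By~\eqref{eqn:F},
\[
\int(1-b)\,d\mu\leq C\ve+\int_F(1-\mathbf 1_F*\psi_\ve)\leq C\ve .
\]
Applying~\eqref{eqn:first-variation} to $Z$, we obtain
\[
\int q\,d\mu+\int(1-\la Z,\eta\rg)\,d\sigma=\cD(V)+n\int(1-b)\,d\mu\leq C\ve .
\]
Thus $\lambda:=(q+\kappa+\ve)\mu+(1-\la Z,\eta\rg)\sigma$ has mass at most $C\ve$.
Since $\dv_VZ\leq n+q$, applying~\eqref{eqn:first-variation} to $fZ$ gives~\eqref{eqn:trace}.

\smallskip\noindent\textbf{Step 2: The derivative of $Z$.}
Let $t_1$ and $t_n$ be the least and greatest eigenvalues of $T$.
Replacing both by $\sqrt{t_1t_n}$ in the arithmetic-geometric mean inequality shows that $(\sqrt{t_n}-\sqrt{t_1})^2\leq q$.
Since $\tr T=nb+q$, it follows that $|T-bI|\leq C(\sqrt q+q)$.
On $G$ we have $Q\geq\frac12I$, hence
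\[
|A-I|\leq2|T-Q|\leq C(\sqrt q+q+1-b+\kappa),
\]
and the right-hand side has integral at most $C\sqrt\ve$.
On $G^c$ we have $q=\tr(AQ)$, and the bound $A\leq C\ve^{-1}I$ gives $|DZ\,P|^2=\tr(AQA)\leq C\ve^{-1}q$.
Therefore,
\[
\int_{G^c}|(DZ-\Pi)P|\,d\mu\leq C\ve^{-\frac12}\mu(G^c)^{\frac12}\Bigl(\int q\,d\mu\Bigr)^{\frac12}+C\mu(G^c)\leq C\sqrt\ve .
\]
This proves~\eqref{eqn:DZ}.

\smallskip\noindent\textbf{Step 3: The Poincar\'e inequality.}
Suppose that $0\leq f\in C^1_b$ and $\mu(\{f>0\})\leq\omega_n/2$.
By~\eqref{eqn:sharp} with $E=\{f>0\}$, followed by~\eqref{eqn:trace},
\[
n2^{\frac1n}\int f(1-\kappa)\,d\mu\leq2\int|\nabla^Vf|\,d\mu+n\int f\,d\mu+\int f\,d\lambda .
\]
We absorb $n\int f\,d\mu$ and use $\kappa\mu\leq\lambda$ and~\eqref{eqn:trace} to get $\int f\,d(\mu+\sigma)\leq C\int|\nabla^Vf|\,d\mu+C\int f\,d\lambda$.
Applying this to $C^1$ approximations of $g_\pm$ gives~\eqref{eqn:poincare} for $j=1$.
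Applying it to $g_\pm^2$ and using Young's inequality gives the case $j=2$.
\end{proof}

\section{The distance from a disk}\label{sec:distance}

\begin{proposition}\label{prop:distance}
Under the assumption~\eqref{eqn:standing}, after a translation of $V$, we have
\begin{align}
\int\min\{1,|\Pi^\perp x|^2\}\,d(\mu+\sigma)&\leq C\ve,\label{eqn:height}\\
\|\Pi_\#\mu-\cL^n\mres B\|_{\textup{TV}}&\leq C\sqrt\ve,\label{eqn:asymmetry}\\
\int\min\{1,|\eta-\Pi x|^2\}\,d\sigma&\leq C\ve.\label{eqn:oscillation}
\end{align}
In particular, $\cA(V,D)\leq C\ve$ for the unit disk $D$ of $\Pi$.
\end{proposition}
\begin{proof}
We write $w(x):=\Pi^\perp x$.
For $y\in\bR^n$, we let $s:=|y|-1$ and $\hat y:=y/|y|$.
Functions of $y$ are regarded as functions on $\bR^N$ through $y=\Pi x$.

\smallskip\noindent\textbf{Step 1: The height.}
For $v\in\Pi^\perp$, we apply~\eqref{eqn:poincare} with $j=2$ to $\cos\la v,x\rg$ and $\sin\la v,x\rg$, after subtracting medians.
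This gives
\[
\iint\bigl(1-\cos\la v,x-x'\rg\bigr)\,d\mu(x)\,d\mu(x')\leq C\int|Pv|^2\,d\mu+C\ve .
\]
We average over a standard Gaussian vector $v\in\Pi^\perp$.
The mean of $|Pv|^2$ is $\kappa$, and the mean of the cosine is $\exp(-\frac12|w(x)-w(x')|^2)$.
Hence, after a translation along $\Pi^\perp$, the function $f:=1-\exp(-\frac12|w|^2)$ has $\int f\,d\mu\leq C\ve$.
Since $|\nabla^Vf|\leq Cf+\kappa$, the trace inequality~\eqref{eqn:trace} gives $\int f\,d\sigma\leq C\ve$.
This proves~\eqref{eqn:height}.

\smallskip\noindent\textbf{Step 2: The asymmetry.}
We translate $V$ and $Z$ along $\Pi$ so that each of the $n$ components of $\Pi x-Z(x)$ has median zero.
We apply~\eqref{eqn:poincare} with $j=1$ to their hyperbolic tangents.
Using~\eqref{eqn:DZ} and $|Z|\leq1$, we find
\[
\int\min\{1,s_+\}\,d(\mu+\sigma)\leq\int\min\{1,|\Pi x-Z|\}\,d(\mu+\sigma)\leq C\sqrt\ve .
\]
In particular, $|F\cap\{s\geq1\}|\leq C\sqrt\ve$.
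Next, we use~\eqref{eqn:projected} with $Y=\chi(s)\hat y$, where $\chi=0$ on $(-\infty,0]$ and $0\leq\chi'\uparrow\mathbf 1_{(0,1)}$.
As $\dv Y\geq\chi'(s)$, $|Y|\leq\min\{1,s_+\}$ and $|DY|\leq C$, we obtain $|F\cap\{0<s<1\}|\leq C\sqrt\ve$.
Since $|F|=\omega_n+O(\ve)$, it follows that $|F\triangle B|\leq C\sqrt\ve$.
With~\eqref{eqn:F}, this proves~\eqref{eqn:asymmetry}.

\smallskip\noindent\textbf{Step 3: A weighted asymmetry.}
Let $k:=\mathbf 1_F-\mathbf 1_B$ and
\[
\Gamma:=\ve+\int_{F\triangle B}\min\{1,|s|\}\,dy,\qquad\text{so that }\ \Gamma\leq C\sqrt\ve .
\]
Fix a smooth vector field $Y_0$ on $\bR^n$ with $|Y_0|\leq1$ and $Y_0=\hat y$ for $|y|\geq\frac12$.
We have $\int_B\dv Y_0=n\omega_n$, $\int k=O(\ve)$ and $|\dv Y_0-(n-1)|\leq C\min\{1,|s|\}$.
Hence $\int_F\dv Y_0\geq n\omega_n-C\Gamma$, and~\eqref{eqn:projected} gives $\int(1-\la Y_0,\eta\rg)\,d\sigma\leq C\Gamma$.
The field $Y_1:=\frac{s^2}{1+s^2}Y_0$, with $Y_0$ chosen to vanish near the origin, has $\int_B\dv Y_1=0$ and $|\dv Y_1|\leq C\min\{1,|s|\}$.
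In the same way, $\int\la Y_1,\eta\rg\,d\sigma\leq C\Gamma$.
These two bounds imply
\begin{equation}\label{eqn:Gamma}
\int\bigl(|\eta-Y_0|^2+\min\{1,s^2\}\bigr)\,d\sigma\leq C\Gamma .
\end{equation}
Since $|Y_0(y)-y|\leq C|s|$, it remains to prove that $\Gamma\leq C\ve$.

\smallskip\noindent\textbf{Step 4: Dyadic layers.}
For $d\in\{2^{-3},2^{-4},\dots\}$ and either choice of sign, let
\[
\Lambda:=\{d/2<\pm s<4d\},\qquad\Lambda':=\{d\leq\pm s\leq2d\}.
\]
The map $\Psi(y):=d^{-1}|s|\,\hat y$ is a diffeomorphism from $\Lambda$ onto the annulus $\{\frac12<|z|<4\}$.
Let $\chi$ be a fixed cutoff function supported in this annulus and equal to $1$ on $\Psi(\Lambda')$.
We will apply Lemma~\ref{lem:weak} to $\tilde k:=\chi\cdot k\circ\Psi^{-1}$.

Given $W\in C_c^\infty(\bR^n;\bR^n)$, set $\tilde W:=(\chi W)\circ\Psi$, $r:=|\Psi(y)|/|y|$, and
\[
Y:=|\det D\Psi|\,(D\Psi)^{-1}\tilde W=\pm r^{n-1}\la\tilde W,\hat y\rg\hat y+d^{-1}r^{n-2}\bigl(\tilde W-\la\tilde W,\hat y\rg\hat y\bigr).
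\]
Then $\dv Y=|\det D\Psi|\,\dv(\chi W)\circ\Psi$.
Since $Y$ is supported in $\Lambda$, we have $\int_B\dv Y=0$, and so
\[
\int\tilde k\dv W=\int_F\dv Y-\int k\circ\Psi^{-1}\,\la\nabla\chi,W\rg .
\]
Moreover, $|\la Y,\eta\rg|\leq C\|W\|_\infty(1+d^{-1}|\eta-Y_0|)$ and $|DY|\leq Cd^{-2}(\|W\|_\infty+\|DW\|_\infty)$.
By~\eqref{eqn:projected}, Lemma~\ref{lem:weak} applies with $M_0=CM_\Lambda$ and $M_1=Cd^{-2}|R|(\Lambda)$, where
\[
d^2M_\Lambda:=\int_{\Pi^{-1}(\Lambda)}\bigl(s^2+|\eta-Y_0|^2\bigr)\,d\sigma+\int_{\Lambda\cap(F\triangle B)}|s|\,dy+|R|(\Lambda).
\]
Since $|\det D\Psi|$ is comparable to $d^{-1}$, we conclude that
\begin{equation}\label{eqn:layer}
\int_{\Lambda'\cap(F\triangle B)}|s|\,dy\leq Cd^2\,|\{|\tilde k|\geq1\}|\leq Cd^2M_\Lambda^{\frac n{n-1}}+C|R|(\Lambda).
\end{equation}
The layers have bounded overlap, so~\eqref{eqn:Gamma} gives $\sum_\Lambda d^2M_\Lambda\leq C\Gamma$.
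In particular, for any $K\geq1$, we have $M_\Lambda\leq CK^{-2}$ whenever $d\geq K\sqrt\Gamma$.
The sum of~\eqref{eqn:layer} over these layers is therefore at most $CK^{-2/(n-1)}\Gamma+C\ve$, and the corresponding sets $\Lambda'$ cover $\{2K\sqrt\Gamma\leq|s|\leq\frac14\}$.

For the region $\{|s|\geq\frac14\}$, we multiply $k$ by a cutoff function that equals $1$ there and vanishes on $\{|s|\leq\frac18\}$.
By~\eqref{eqn:projected} and~\eqref{eqn:Gamma}, Lemma~\ref{lem:weak} applies to the product with $M_0=C\Gamma$ and $M_1=C\ve$.
Finally, the region $\{|s|\leq2K\sqrt\Gamma\}$ contributes at most $2K\sqrt\Gamma\,|F\triangle B|$ to $\Gamma$.
Altogether,
\[
\Gamma\leq C\ve+CK\sqrt{\ve\Gamma}+C\bigl(K^{-\frac2{n-1}}+\Gamma^{\frac1{n-1}}\bigr)\Gamma .
\]
We choose $K=K(n)$ large and $\ve_1$ small to absorb the last term.
This gives $\Gamma\leq C\ve$, and hence~\eqref{eqn:oscillation}.
\end{proof}

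\section{A Steklov inequality on varifolds}\label{sec:steklov}

We assume that $V$ has been translated as in Proposition~\ref{prop:distance}, and we let $\lambda$ be the measure of Proposition~\ref{prop:calibration}.
The next estimate concerns one normal direction at a time, which is why it is independent of the codimension.
The set $E$ in its statement will be used to exclude a concentration of the tilt.

\begin{proposition}\label{prop:steklov}
For every $\gamma\in(0,1)$ there is a constant $K=K(n,\gamma)$ with the following property.
Suppose that~\eqref{eqn:standing} holds with $\ve\leq K^{-1}$, and that $v\in\Pi^\perp$ satisfies $\int\Pi Pv\,d\mu=0$.
Then, for every $g\in C^1_b$ and every Borel set $E$ with $\mu(E)\leq K^{-1}$,
\[
\int|Pv|^2\,d\mu+\frac1\gamma\int_E|Pv|^2\,d\mu\leq\Bigl(\frac12+\gamma\Bigr)\int\la\eta,v\rg^2\,d\sigma+K\Bigl(\int|Pv-\nabla^Vg|^2\,d\mu+\int g^2\,d\lambda\Bigr).
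\]
\end{proposition}
\begin{proof}
Suppose that the assertion fails for $K=i$, for every $i\in\mathbb N$, and index the corresponding objects by $i$.
The ambient dimension may depend on $i$.
We identify each plane with $\bR^n$ and denote each projection by $\Pi$.
Set $a_i:=P_iv_i$ and $\beta_i:=\la\eta_i,v_i\rg$.
Applying~\eqref{eqn:first-variation} to $fv_i$ gives
\begin{equation}\label{eqn:neumann}
\int\la a_i,\nabla f\rg\,d\mu_i=\int f\beta_i\,d\sigma_i\qquad\text{for all }f\in C^1_b .
\end{equation}
We scale $v_i$ and $g_i$ so that $\int|a_i|^2\,d\mu_i=1$.
Then
\begin{equation}\label{eqn:contradiction}
\Bigl(\frac12+\gamma\Bigr)\int\beta_i^2\,d\sigma_i\leq1+\frac1\gamma\int_{E_i}|a_i|^2\,d\mu_i,\qquad\int|a_i-\nabla^{V_i}g_i|^2\,d\mu_i+\int g_i^2\,d\lambda_i\to0.
\end{equation}
A median $m_i$ of $g_i$ satisfies $\int m_i^2\,d\lambda_i\leq C\ve_i\int g_i^2\,d\mu_i\leq C\int g_i^2\,d\lambda_i$.
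We may thus assume that $g_i$ has median zero.
By~\eqref{eqn:poincare}, the integrals $\int g_i^2\,d(\mu_i+\sigma_i)$ are then bounded.

\smallskip\noindent\textbf{Step 1: The limit.}
By~\eqref{eqn:asymmetry}, $\Pi_\#\mu_i\to\cL^n\mres B$.
Using~\eqref{eqn:projected} with $Y=f(y)\,y$ for $f\in C_c^\infty(\bR^n)$, together with~\eqref{eqn:oscillation}, we see that $\Pi_\#\sigma_i\rightharpoonup\cH^{n-1}\mres\partial B$.
Along a subsequence,
\[
\Pi_\#(g_i\mu_i)\rightharpoonup g\,\cL^n\mres B,\qquad\Pi_\#(\Pi a_i\,\mu_i)\rightharpoonup a\,\cL^n\mres B,\qquad\Pi_\#(\beta_i\sigma_i)\rightharpoonup\beta\,\cH^{n-1}\mres\partial B .
\]
By the Cauchy-Schwarz inequality, $g$, $a$ and $\beta$ are square integrable, $\int_Ba=0$, and $\int_{\partial B}\beta^2\leq\liminf\int\beta_i^2\,d\sigma_i$.
We apply~\eqref{eqn:first-variation} to $g_i\,Y\circ\Pi$ with $Y\in C_c^\infty(B;\bR^n)$.
Since $\int|Q_i-I|^2\,d\mu_i\to0$, in the limit we obtain $g\in W^{1,2}(B)$ and $\nabla g=a$.
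By~\eqref{eqn:neumann}, $g$ is harmonic with Neumann data $\beta$.

We expand $g=\sum_l|y|^lh_l(\hat y)$ in spherical harmonics.
Then $\beta=\sum_llh_l$, and $h_1=0$ because $\int_B\nabla g=0$.
Therefore,
\begin{equation}\label{eqn:gap}
\int_B|\nabla g|^2=\sum_{l\geq2}l\int_{\partial B}h_l^2\leq\frac12\int_{\partial B}\beta^2 .
\end{equation}

\smallskip\noindent\textbf{Step 2: Strong convergence in the interior.}
For $t>0$, we apply~\eqref{eqn:rough} to $f=(|g_i|-t)_+^2$ on the set $\{|g_i|>t\}$, which has measure $O(t^{-2})$.
This gives $\int(|g_i|-t)_+^2\,d\mu_i=O(t^{-2/n})$ uniformly in $i$, so the functions $g_i^2$ are uniformly integrable.
Along a subsequence, the measures $(\Pi,g_i)_\#\mu_i$ converge to $(\cL^n\mres B)\otimes\nu_y$, where the $\nu_y$ are probability measures on $\bR$.
We may also assume that $\Pi_\#(|\nabla^{V_i}g_i|\mu_i+\sigma_i)$ converges weakly to a finite measure $\vartheta$.
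We claim that a.e.\ $\nu_y$ is a Dirac mass.

Fix $t\in\mathbb Q$ and a $C^1$ function $\chi$ with $0\leq\chi,\chi'\leq1$ and $\{\chi>0\}=(t,\infty)$.
Set $\bar\chi(y):=\int\chi\,d\nu_y$ and $\alpha(y):=\nu_y([t,\infty))$.
For $\zeta\in C_c^\infty(B;[0,1])$ and $B_r(y_0)\subset B$, let $\zeta_r(y):=\zeta((y-y_0)/r)$.
We apply~\eqref{eqn:sharp} to $f=\chi(g_i)\,\zeta_r\circ\Pi$ on the set $\{g_i\geq t,\ |\Pi x-y_0|\leq r\}$.
Letting $i\to\infty$, we find
\[
n\int\bar\chi\,\zeta_r\leq\Bigl(\frac1{\omega_n}\int_{B_r(y_0)}\alpha\Bigr)^{\frac1n}\Bigl(\int\bar\chi\,|\nabla\zeta_r|+\vartheta(\bar B_r(y_0))\Bigr).
\]
Almost every $y_0\in B$ is a Lebesgue point of $\bar\chi$ and $\alpha$ with $\vartheta(\bar B_r(y_0))=O(r^n)$.
Dividing by $r^n$ and sending $r\downarrow0$ gives $n\bar\chi(y_0)\int\zeta\leq\alpha(y_0)^{1/n}\bar\chi(y_0)\int|\nabla\zeta|$.
The ratio $\int|\nabla\zeta|/\int\zeta$ can be made arbitrarily close to $n$.
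Thus $\nu_{y_0}((t,\infty))>0$ implies $\nu_{y_0}([t,\infty))=1$.
As $t\in\mathbb Q$ was arbitrary, the claim follows.
By uniform integrability, $\nu_y=\delta_{g(y)}$ and
\begin{equation}\label{eqn:strong}
\int(g_i-f\circ\Pi)^2\,d\mu_i\to\int_B(g-f)^2\qquad\text{for all }f\in C_c^\infty(\bR^n).
\end{equation}

\smallskip\noindent\textbf{Step 3: Convergence of the energy.}
We apply~\eqref{eqn:trace} to $(g_i-f\circ\Pi)^2$.
By~\eqref{eqn:contradiction} and~\eqref{eqn:strong},
\[
\limsup_{i\to\infty}\int(g_i-f\circ\Pi)^2\,d\sigma_i\leq2\|g-f\|_{L^2(B)}\bigl(1+\|\nabla f\|_{L^2(B)}\bigr)+n\|g-f\|^2_{L^2(B)},
\]
which tends to zero as $f\to g$ in $W^{1,2}(B)$.
On the other hand,~\eqref{eqn:neumann} shows that
\[
\int(g_i-f\circ\Pi)\beta_i\,d\sigma_i=\int\la a_i,\nabla^{V_i}g_i-\nabla f\circ\Pi\rg\,d\mu_i\to1-\int_B\la\nabla g,\nabla f\rg .
\]
Hence $\int_B|\nabla g|^2=1$.
Expanding the square, we deduce that $\int|a_i-\nabla f\circ\Pi|^2\,d\mu_i\to\int_B|\nabla g-\nabla f|^2$.
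Since $\nabla f$ is bounded and $\mu_i(E_i)\to0$, letting $f\to g$ gives $\int_{E_i}|a_i|^2\,d\mu_i\to0$.
Now~\eqref{eqn:contradiction} implies $(\frac12+\gamma)\int_{\partial B}\beta^2\leq1$, whereas~\eqref{eqn:gap} implies $\int_{\partial B}\beta^2\geq2$.
This is a contradiction.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proof}

We will use the trivial bound $\cA(V,D)\leq C+\|\delta V\|(\bR^N)$, which proves both theorems when the deficit is larger than a positive dimensional constant.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We may assume that $\cD:=\cD(V)\leq\ve_0$, and we choose $\Pi$ to minimize $\cE$.
Then $\Pi$ maximizes $\tr(\Pi\int P\,d\mu)$, so it is invariant under the symmetric matrix $\int P\,d\mu$.
Hence $\int\Pi Pv\,d\mu=0$ for all $v\in\Pi^\perp$.
Let $\ve\leq2\ve_0$ satisfy~\eqref{eqn:standing}, and translate $V$ as in Proposition~\ref{prop:distance}.
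We fix $\gamma=\gamma(n)$ with $(\frac12+\gamma)(1+8n^2\gamma)\leq\frac34$, and we take $K$ from Proposition~\ref{prop:steklov}.
The set $E:=\{\kappa>\gamma\}$ has $\mu(E)\leq\ve/\gamma\leq K^{-1}$ if $\ve_0$ is small.

Let $w:=\Pi^\perp x$ and $\tau\in(0,1)$, and let $\chi$ be a cutoff function with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$.
By~\eqref{eqn:height} and~\eqref{eqn:rough} with $f=1-\chi(2|w|/\tau)$,
\[
\mu(\{|w|>\tau\})\leq C(\tau^{-3}\ve)^{\frac n{n-1}} .
\]
For an orthonormal basis $\{v_l\}$ of $\Pi^\perp$, the functions $g_l:=\chi(|w|/\tau)\la w,v_l\rg$ satisfy
\[
\sum_lg_l^2\leq4\tau^2,\qquad\sum_l|Pv_l-\nabla^Vg_l|^2\leq C\kappa\,\mathbf 1_{\{|w|>\tau\}} .
\]
We apply Proposition~\ref{prop:steklov} to each pair $(v_l,g_l)$ and sum over $l$.
Writing $\cE':=\cE+\gamma^{-1}\int_E\kappa\,d\mu$, we obtain
\[
\cE'\leq\Bigl(\frac12+\gamma\Bigr)\int|\Pi^\perp\eta|^2\,d\sigma+CK\Bigl(\tau^2\ve+(\tau^{-3}\ve)^{\frac n{n-1}}\Bigr).
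\]
We choose $\tau$ and then $\ve_0$, depending only on $n$, so that the last term is at most $\ve/8$.
Since $\kappa\leq n$, we have $\int\kappa^2\,d\mu\leq n\gamma\cE'$, so~\eqref{eqn:gain} gives $\int|\Pi^\perp\eta|^2\,d\sigma\leq2\cD+(1+8n^2\gamma)\cE'$.
Therefore,
\[
\tfrac14\cE\leq\tfrac14\cE'\leq(1+2\gamma)\cD+\tfrac18\ve .
\]
Letting $\ve\downarrow\max\{\cD,0\}+\cE$, we conclude that $\cD\geq0$ and $\cE\leq C\cD$.

If $\cD>0$, the theorem follows from Proposition~\ref{prop:distance} with $\ve=\cD+\cE$.
If $\cD=0$, the same proposition gives disks $D_\ve$ parallel to $\Pi$ with $\cA(V,D_\ve)\to0$ as $\ve\downarrow0$.
Their centers remain bounded, and $\cA$ is continuous in the center, so a subsequential limit $D$ has $\cA(V,D)=0$.
\end{proof}

Theorem~\ref{thm:main} requires one more ingredient, which is proved in Section~\ref{sec:rigidity}.

\begin{proposition}\label{prop:rigidity}
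Let $V$ be a compactly supported integral $n$-varifold in $\bR^{n+2}$ with mass $\omega_n$ and $\cD(V)=0$.
Then $T_xV$ is constant $\|V\|$-almost everywhere.
\end{proposition}

We also recall the slicing inequality~\cite[4.10]{All}: if $f$ is a $C^1$ function with bounded gradient, then for a.e.\ $t$, the total first variation of $V\mres\{f>t\}$ is at most
\begin{equation}\label{eqn:slicing}
\sigma(\{f>t\})-\frac d{dt}\int_{\{f>t\}}|\nabla^Vf|\,d\mu .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eqn:iso}, the deficit is non-negative.
In view of Theorem~\ref{thm:local}, it suffices to show the following: if $V_i$ are as in the statement and $\cD(V_i)\to0$, then $\int|P_i-\Pi|^2\,d\mu_i\to0$ along a subsequence, for some plane $\Pi$.

For each cube $W$ of the unit grid,~\eqref{eqn:rough} gives $\mu_i(W)\leq C\mu_i(W)^{1/n}(\mu_i+\sigma_i)(3W)$.
Summing over $W$, we find a cube with $\mu_i(W)\geq C^{-1}$, which we translate to the origin.
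Let $m(r):=\mu_i(\{|x|>r\})$.
We apply~\eqref{eqn:iso} to the parts of $V_i$ inside and outside the sphere of radius $r$.
By~\eqref{eqn:slicing}, for a.e.\ $r>\sqrt{n+2}$,
\[
\cD(V_i)-2m'(r)\geq n\omega_n^{\frac1n}\Bigl(m^{\frac{n-1}n}+(\omega_n-m)^{\frac{n-1}n}-\omega_n^{\frac{n-1}n}\Bigr)\geq C^{-1}m^{\frac{n-1}n},
\]
where we used $\omega_n-m\geq C^{-1}$.
Thus $m^{1/n}$ decreases at a definite rate as long as $m^{(n-1)/n}\geq2C\cD(V_i)$.
Consequently, $\mu_i(\{|x|>r_0\})\to0$ for some $r_0=r_0(n)$.

By Allard's compactness theorem~\cite[6.4]{All}, a subsequence converges to an integral varifold $V$, which has compact support and mass $\omega_n$.
Lower semicontinuity of the total first variation and~\eqref{eqn:iso} give $\cD(V)=0$.
By Proposition~\ref{prop:rigidity}, $T_xV=\Pi$ almost everywhere for some $\Pi$.
The varifold convergence then implies $\int|P_i-\Pi|^2\,d\mu_i\to0$, as required.
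\end{proof}

Corollary~\ref{cor:rigidity} follows by scaling, since $\cA(V,D)=0$ forces $\|V\|=\cH^n\mres D$.

\begin{proof}[Proof of Corollary~\ref{cor:MS}]
Let $p:=\frac n{n-1}$, and let $\cD_f$ be the expression in parentheses in the statement.
For $t>0$, set $m_t:=\mu(\{f>t\})$; when $m_t>0$, set $f_t:=m_t^{-1/p}\mathbf 1_{\{f>t\}}$.
Integrating~\eqref{eqn:slicing} and using the layer cake formula, we have
\[
\cD_f+n\omega_n^{\frac1n}\geq\int_0^\infty m_t^{\frac1p}\Bigl(n\omega_n^{\frac1n}+\omega_n^{-\frac1p}\cD(\tilde V_t)\Bigr)dt,\qquad1=\int_0^\infty m_t^{\frac1p}\int f^{p-1}f_t\,d\mu\,dt .
\]
Since $1<p\leq2$, the space $L^p$ has modulus of convexity at least $(p-1)\epsilon^2/8$, see~\cite{BCL}.
Thus $1-\int f^{p-1}f_t\,d\mu\geq2-\|f+f_t\|_{L^p}\geq\frac{p-1}4\|f-f_t\|_{L^p}^2$.
Combining these facts gives
\[
\int_0^\infty m_t^{\frac1p}\Bigl(\cD(\tilde V_t)+\|f-f_t\|_{L^p}^2\Bigr)dt\leq C\cD_f,\qquad\int_0^\infty m_t^{\frac1p}\,dt\geq1 .
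\]
Hence $\cD(\tilde V_t)+\|f-f_t\|_{L^p}^2\leq C\cD_f$ for some $t$ with $m_t>0$, and we apply Theorem~\ref{thm:main} to $\tilde V_t$.
\end{proof}

\section{Extremal varifolds in codimension two}\label{sec:rigidity}

We now prove Proposition~\ref{prop:rigidity}.
Write $\delta V=-H\mu+\delta_sV$ with $\delta_sV\perp\mu$, so that $\sigma=|H|\mu+|\delta_sV|$.
By Menne's theorem~\cite[Theorem 1]{Men}, $\mu$ is concentrated on countably many $n$-dimensional $C^2$ submanifolds $M_j$ whose mean curvature vectors agree with $H$ at $\mu$-a.e.\ point of $M_j$.

Since $\cH^{n+1}(\bS^{n+1})=2\pi\omega_n$, we can transport $\mu$ to $\frac1{2\pi}\cH^{n+1}\mres\bS^{n+1}$.
Kantorovich duality~\cite[Theorem 5.10]{Vil} provides a continuous function $\psi$ on $\bS^{n+1}$ such that, for the convex $1$-Lipschitz function
\[
U(x):=\max_{|\xi|=1}\bigl(\la x,\xi\rg-\psi(\xi)\bigr),
\]
an optimal plan is concentrated on $\{(x,\xi):\xi\in\partial U(x)\}$.
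The Legendre transform $h$ of $U$ is finite precisely on the closed unit ball of $\bR^{n+2}$.

The restriction of $U$ to each $M_j$ is locally semiconvex.
By Alexandrov's theorem~\cite[Theorems 14.1 and 14.25]{Vil}, at almost every point of $M_j$ it has a gradient $p(x)$ and a Hessian $D^2_VU(x)$, which give expansions of $U|_{M_j}$ to second order and of $p$ to first order.
After subdividing and relabeling, we find disjoint Borel sets $S_j\subset M_j\cap\spt\mu$ of such points, on each of which $p$ is Lipschitz.
Their union $S$ satisfies $\mu=\theta\,\cH^n\mres S$ with $\theta\geq1$.
On $S_j$, we take $P$ and $\II$ to be the tangent plane and the second fundamental form of $M_j$.

We will use the integration by parts inequality of Tsiamis~\cite[Proposition 2.3]{Tsi}; see also~\cite{San}.
For a compactly supported integral varifold with bounded first variation and a convex $1$-Lipschitz function $U$, it states that $\Delta_VU:=\tr D_V^2U$ satisfies
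\begin{equation}\label{eqn:IBP}
\int\Bigl(f\,(\Delta_VU+|H|)+\la\nabla^Vf,p\rg\Bigr)\,d\mu\leq\int f\,d\sigma\qquad\text{for every Lipschitz function }f\geq0 .
\end{equation}
For $x\in S$, we define the normal disk
\[
K_x:=\{\xi\in\bR^{n+2}:P(x)\xi=p(x),\ |\xi|\leq1\}.
\]
The first lemma is the equality case of Brendle's Jacobian estimate; compare~\cite[Proposition 5.5]{Tsi}.

\begin{lemma}\label{lem:equality}
At $\mu$-a.e.\ $x\in S$, we have $\theta=1$, $|p|<1$, $\II=0$, $D^2_VU=I$, and $\partial U(x)=K_x$.
\end{lemma}
\begin{proof}
If $x\in S_j$ and $\xi\in\partial U(x)$, then $U-\la\xi,\cdot\rg$ attains its minimum over $M_j$ at $x$.
Hence $\xi=p+y\in K_x$ for a normal vector $y$, and $A_y:=D^2_VU-\la\II,y\rg\geq0$.
The transport plan gives $2\pi\mu(E)\leq\cH^{n+1}(\partial U(E)\cap\bS^{n+1})$ for every Borel set $E\subset S$.
For $E=\{|p|=1\}$, the set $\partial U(E)=p(E)$ is countably $n$-rectifiable, so $\mu(E)=0$.

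The differential of the map $(x,y)\mapsto p(x)+y$ on the normal bundle is block triangular, with diagonal blocks $A_y$ and $I$.
Where $|p|<1$, we parametrize the circle $\{|y|^2=1-|p|^2\}$ by an angle $\varphi$.
In each fiber, $dy=d(\frac12|\xi|^2)\,d\varphi$, so the resulting map $(x,\varphi)\mapsto p+y\in\bS^{n+1}$ has Jacobian $|\det A_y|$.
By the area formula, at $\mu$-a.e.\ $x$,
\[
1\leq\theta\leq\frac1{2\pi}\int_0^{2\pi}\mathbf 1_{\partial U(x)}(p+y)\det A_y\,d\varphi .
\]
Whenever $p+y\in\partial U(x)$, we have $n(\det A_y)^{1/n}\leq\tr A_y\leq\Delta_VU+|H|$.
Thus $\Delta_VU+|H|\geq n$ almost everywhere.
Since $\sigma(\bR^{n+2})=n\omega_n$, taking $f=1$ in~\eqref{eqn:IBP} shows that equality holds.
Therefore $\theta=1$, and for a.e.\ $\varphi$ we have $p+y\in\partial U(x)$ and $A_y=I$.
This implies $\II=0$ and $D^2_VU=I$.
As $\partial U(x)$ is closed and convex, it equals $K_x$.
\end{proof}

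After discarding a null set, we assume that these properties hold at every $x\in S$, and that every point of $S_j$ is a density point of $S_j$ in $M_j$.
For $x\in S$ and $|\xi|\leq1$, we define
\[
b_x(\xi):=h(\xi)+U(x)-\la x,\xi\rg=\sup_{x'\in\bR^{n+2}}\bigl(\la\xi,x'-x\rg-U(x')+U(x)\bigr).
\]
This function is convex and non-negative, and it vanishes exactly on $K_x$.
For $x'\in S$ and $\xi\in K_{x'}$, the supremum is attained at $x'$, so $b_x$ is affine on $K_{x'}$.

\begin{lemma}\label{lem:expansion}
Fix $x\in S$ and $r<1$.
Then $b_x(\xi)=(\frac12+o(1))\,|P(x)\xi-p(x)|^2$ as $P(x)\xi\to p(x)$, uniformly for $|\xi|\leq r$.
\end{lemma}
\begin{proof}
Let $x\in S_j$ and write $\xi=p+v+y$ with $v$ tangent and $y$ normal at $x$.
For small $z\in T_xM_j$, let $x_z$ be the point of $M_j$ near $x$ with $P(x)(x_z-x)=z$.
Since $\II(x)=0$ and $D^2_VU(x)=I$,
\begin{equation}\label{eqn:taylor}
\la\xi,x_z-x\rg-U(x_z)+U(x)=\la v,z\rg-\tfrac12|z|^2+o(|z|^2).
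\end{equation}
The choice $z=v$ gives the lower bound.

If $x_z\in S_j$, then $P(x_z)=P(x)+o(|z|)$ and $p(x_z)=p+z+o(|z|)$.
When $v$ and $z$ are small, the disk $K_{x_z}$ therefore contains a point $\xi_z=p+z+y+o(|z|)$ whose component normal to $T_xM_j$ is exactly $y$.
By~\eqref{eqn:taylor}, $b_x(\xi_z)=\frac12|z|^2+o(|z|^2)$.
Fix $\tau>0$ and a regular simplex in $T_xM_j$ with center $v$ and circumradius $\tau|v|$.
Since $x$ is a density point, we can choose $z_0,\dots,z_n$ within $o(|v|)$ of its vertices such that $x_{z_l}\in S_j$.
For small $v$, the point $\xi$ lies in the convex hull of the $\xi_{z_l}$.
By convexity, $b_x(\xi)\leq\frac12(1+\tau+o(1))^2|v|^2$, and $\tau$ was arbitrary.
\end{proof}

Although the target measure is supported on the sphere, the disks fill the ball.

\begin{lemma}\label{lem:cover}
The set $\Omega:=B^{n+2}\cap\bigcup_{x\in S}K_x$ has full measure in the open unit ball $B^{n+2}$.
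\end{lemma}
\begin{proof}
For $t>0$, the Moreau envelope $U_t(x):=\max_\xi(\la x,\xi\rg-h(\xi)-\frac t2|\xi|^2)$ is of class $C^1$, and its gradient is the maximizer $\xi_t(x)$.
The function $f_t:=(U-U_t)/t$ is Lipschitz and takes values in $[0,\frac12]$.

Fix $x\in S$.
The point $\xi_t$ minimizes $b_x+\frac t2|\cdot|^2$, and the minimum is $tf_t(x)$.
Comparison with $p$ gives $|\xi_t|\leq|p|$ and $b_x(\xi_t)\to0$.
Since $p$ is the point of least norm in $K_x$, we obtain $\xi_t\to p$ and $f_t(x)\to\frac12|p|^2$.
The vector $v_t:=p-P\xi_t=t\,\nabla^Vf_t(x)$ satisfies $\la v_t,p\rg\geq0$ and $|\xi_t|^2\geq|p|^2-2\la v_t,p\rg$.
Comparing $\xi_t$ with $(1-t)p$ and using Lemma~\ref{lem:expansion}, we find
\[
\bigl(\tfrac12+o(1)\bigr)|v_t|^2-t\la v_t,p\rg\leq-\tfrac12t^2|p|^2+o(t^2).
\]
Hence $v_t/t\to p$.
We now apply~\eqref{eqn:IBP} to $f_t$.
Fatou's lemma gives $(\frac n2+1)\int|p|^2\,d\mu\leq\frac12n\omega_n$.

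By Lemma~\ref{lem:equality}, the map $(x,y)\mapsto p(x)+y$ has Jacobian $1$.
If $h$ is differentiable at $\xi\in K_x$, then $x=\nabla h(\xi)$, so almost every $\xi$ lies in at most one disk.
The area formula gives
\[
|\Omega|=\pi\int(1-|p|^2)\,d\mu\geq\frac{2\pi\omega_n}{n+2}=|B^{n+2}|.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:two-disks}
Let $r<1$ and $\varrho:=(1-r)/2$.
Suppose that $x,x'\in S$, $\xi\in K_x$, $\xi'\in K_{x'}$, and $|\xi|,|\xi'|\leq r$.
Then every $\zeta\in K_{x'}$ with $|\zeta-\xi'|\leq\varrho$ satisfies $|P(x)\zeta-p(x)|^2\leq C_r\,b_x(\xi')$.
Moreover,
\begin{equation}\label{eqn:two-disks}
|P(x)-P(x')|^2\leq C_r\,b_x(\xi')\leq C_r\la x-x',\xi-\xi'\rg .
\end{equation}
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:expansion} and~\ref{lem:cover}, the Alexandrov Hessian of $h$ is an orthogonal projection of rank $n$ at a.e.\ point of $B^{n+2}$.
Its trace over any three-dimensional subspace of $\bR^{n+2}$ is at least $1$.
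Since $h$ is convex, the same holds at every point for the mollifications of $h$.
Consequently, for any three-dimensional ball of radius $a$ compactly contained in $B^{n+2}$, the mean of $b_x$ over its boundary exceeds the value at its center by at least $a^2/6$.

The function $b_x$ is affine and non-negative on $K_{x'}$, which contains $\zeta$ and $2\xi'-\zeta$.
Hence $b_x(\zeta)\leq2b_x(\xi')$.
By convexity, $0\leq b_x\leq2b_x(\xi')$ on the cone with apex $\zeta$ and base $K_x\cap\bar B_\varrho(\xi)$.
This cone has height $d:=|P(x)\zeta-p(x)|$, and $|\zeta-\xi|\leq2$.
If $d>0$, it therefore contains a three-dimensional ball of radius $\varrho d/16$ centered at $\frac12(\xi+\zeta)$.
Thus $(\varrho d/16)^2\leq12\,b_x(\xi')$, which is the first assertion.

Applying it to $\zeta=\xi'\pm\varrho e$, for a unit vector $e$ normal at $x'$, gives $|P(x)e|^2\leq C_r\,b_x(\xi')$.
This proves the first inequality in~\eqref{eqn:two-disks}.
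The second follows from $b_x(\xi')+b_{x'}(\xi)=\la x-x',\xi-\xi'\rg$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigidity}]
For $\xi\in\Omega$, choose $x(\xi)\in S$ with $\xi\in K_{x(\xi)}$ and set $\mathbf P(\xi):=P(x(\xi))$.
By~\eqref{eqn:two-disks}, $\mathbf P(\xi)$ does not depend on this choice.
Since $S$ is bounded, $\mathbf P$ is locally $\frac12$-H\"older continuous, so it extends continuously to $B^{n+2}$.

We claim that $|\mathbf P(\xi')-\mathbf P(\xi)|=o(|\xi'-\xi|)$ when $\xi'\to\xi$ in $\Omega$.
Let $x=x(\xi)$ and $x'=x(\xi')$, fix $r\in(|\xi|,1)$, and let $\zeta_\pm:=\xi'\pm\varrho e$ for a unit vector $e$ normal at $x'$.
Lemmas~\ref{lem:expansion} and~\ref{lem:two-disks} give $|P(x)\zeta_\pm-p(x)|=O(|\xi'-\xi|)$.
Since $b_x$ is affine on $K_{x'}$, another application of Lemma~\ref{lem:expansion} yields
\[
0=b_x(\zeta_+)+b_x(\zeta_-)-2b_x(\xi')=\varrho^2|P(x)e|^2+o(|\xi'-\xi|^2).
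\]
This proves the claim.

Now consider a compact segment in $B^{n+2}$ with unit direction $v$, almost all of whose points lie in $\Omega$.
The function $\la x(\xi),v\rg$ is bounded and non-decreasing along it.
Take finitely many non-overlapping subintervals $[\xi_l,\xi_l']$ with endpoints in $\Omega$.
By~\eqref{eqn:two-disks} and the Cauchy-Schwarz inequality,
\[
\sum_l|\mathbf P(\xi_l')-\mathbf P(\xi_l)|\leq C_r(\operatorname{diam}S)^{\frac12}\Bigl(\sum_l|\xi_l'-\xi_l|\Bigr)^{\frac12}.
\]
By continuity, this holds for arbitrary endpoints, so $\mathbf P$ is absolutely continuous on the segment.
By the claim, its derivative vanishes almost everywhere, so it is constant there.
Lemma~\ref{lem:cover} and Fubini's theorem show that such segments are dense among all segments in $B^{n+2}$.
Hence $\mathbf P$ is constant, and so is $P(x)=\mathbf P(p(x))$ for $x\in S$.
\end{proof}

\end{document}
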